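# The focusing Φ⁶₁ measure from many-body Gibbs states: optimal interaction ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the range $1/N$ of an attractive three-body interaction may shrink, as the semiclassical parameter $\varepsilon$ tends to $0$, if the Bose gas is to converge to the focusing $\Phi^6_1$ measure. Below the critical mass, convergence holds if and only if $\varepsilon^2\log N\to0$. At the critical mass it holds for $N\le c_*\varepsilon^{-5/4}$, and the exponent $5/4$ is optimal. The best earlier ranges were $N\le\varepsilon^{-1/96}$ and $N\lesssim|\log\varepsilon|^{1/2}$, respectively.

## 1. Results

Let $\mathbb T=\mathbb R/\mathbb Z$ and $h=1-\partial_x^2$. As in [LNZ], let $U\ge0$ be bounded, even and compactly supported, with $\int U=1$. Let $v=v_N$ be the periodisation of $NU(N\cdot)$. On the $n$-particle sector of the bosonic Fock space put
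$$H_0=\varepsilon\sum_i h_i,\qquad V_N=\frac{\varepsilon^3}3\sum_{i,j,l\text{ distinct}}v(x_i-x_j)v(x_i-x_l),\qquad H=H_0-V_N,\qquad \chi=1(\varepsilon n\le K).$$
Let $Z_0=\operatorname{Tr}e^{-H_0}$ and $\mathcal Z_\varepsilon=\operatorname{Tr}(\chi e^{-H})/Z_0$. The Gibbs state $\Gamma\propto\chi e^{-H}$ has correlation functions
$$\gamma_\varepsilon^{(k)}=\varepsilon^k\sum_{n\ge k}\frac{n!}{(n-k)!}\operatorname{Tr}_{k+1,\dots,n}\Gamma_n .$$

Let $\varphi$ be the complex Gaussian field with covariance $h^{-1}$. Put $V(\varphi)=\frac13\int|\varphi|^6$, $\chi_{\rm cl}=1(\|\varphi\|_2^2\le K)$, and
$$z_K=\mathbb E\big[\chi_{\rm cl}e^{V(\varphi)}\big],\qquad \gamma^{(k)}=z_K^{-1}\,\mathbb E\big[\chi_{\rm cl}e^{V(\varphi)}|\varphi^{\otimes k}\rangle\langle\varphi^{\otimes k}|\big].$$
By [LRS, OST], $z_K<\infty$ exactly when $K\le K_c:=\sqrt3\pi/2$.

Let $\varepsilon\to0$ and $N=N_\varepsilon\to\infty$. We study the statement

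**(C)** $\mathcal Z_\varepsilon\to z_K$, and $\gamma_\varepsilon^{(k)}\to\gamma^{(k)}$ in trace norm for every $k$.

Rout and Sohinger [RS] proved its analogue for smooth cutoffs of small support and an unspecified sequence $N_\varepsilon$. The best results since then are in the first two rows below.

| | quantum cutoff | $K<K_c$ | $K=K_c$ |
|---|---|---|---|
| Farhat–Rout [FR] | sharp | some unspecified $N_\varepsilon$ | some unspecified $N_\varepsilon$ |
| Lü–Nam–Zhu [LNZ] | smoothed | $N\le\varepsilon^{-1/96}$ | $N\lesssim(\log\varepsilon^{-1})^{1/2}$ |
| this paper | sharp | $N=e^{o(\varepsilon^{-2})}$ | $N\le c_*\varepsilon^{-5/4}$ |

(The Hamiltonian of [LNZ] carries an inessential overall factor $\frac12$.)

**Theorem 1.** Let $0<K<K_c$. Then (C) holds if and only if $\varepsilon^2\log N\to0$. Moreover, there is $c>0$ such that along any sequence
$$\liminf\mathcal Z_\varepsilon\ge z_K+c\liminf\varepsilon^2\log N.\tag{1}$$

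**Theorem 2.** Let $K=K_c$. There are constants $0<c_*<C_*$, depending only on $U$, with the following properties.

(a) If $N\le c_*\varepsilon^{-5/4}$, then (C) holds.

(b) If $N\ge C_*\varepsilon^{-5/4}$, then $\mathcal Z_\varepsilon\to\infty$ along $\varepsilon=K_c/n$, $n\in\mathbb N$.

Thus at the critical mass the quantum gas can collapse although the classical measure exists. We do not determine the best constants, and we claim (b) only along the stated sequence.

The exponent $5/4$ has a simple explanation. A critical soliton of width $1/\lambda$ has relative weight roughly
$$\exp\big(-c\min(\lambda,\varepsilon^{-1/2})+C\varepsilon\lambda^2-c\lambda^4/N^2\big).$$
The three terms are the entropy cost, the quantum binding energy, and the cost of nonlocality. They balance at $\lambda=\varepsilon^{-3/4}$, $N=\varepsilon^{-5/4}$.

**Methods and credit.** The main tool is Proposition 5, a mean-field bound with relative error $O(1/n)$, obtained by conditioning on the positions of some particles. It draws on Lévy-Leblond's splitting of the particles into groups (see [Le]) and on the conditioning used in de Finetti theorems [BH].

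The scale $\log N\sim n^2$ appears in the physics work [SN]. For two-body attraction in two dimensions at zero temperature, exponentially short and zero ranges are treated in [JV, FS]. The trial state in Section 5 follows the upper-symbol approach of [Li].

We use only textbook facts: the Feynman–Kac, Wick and coherent-state formulas for the free gas (see [BR]), the Mecke formula, and basic properties of relative entropy.

**Conventions.** After rescaling $N$, we assume $\operatorname{supp}U\subset[-\frac12,\frac12]$. Throughout, $\varepsilon$ is small and $N$ is large. Constants may depend on $U$ and $K$.

We write $\langle\cdot\rangle$ for the expectation in a normalised symmetric $\Psi\in H^1(\mathbb T^n)$, and $\|u\|_{H^1}^2=\langle u,hu\rangle$. For a one-body operator $b$, let $\bar b$ be $\varepsilon$ times its second quantisation. With $\psi(x)=-\log(1-e^{-x})$ we have $\log\operatorname{Tr}e^{-\bar b}=\operatorname{Tr}\psi(\varepsilon b)$. In particular,
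$$\log\operatorname{Tr}e^{-\beta H_0}\asymp\varepsilon^{-1/2}\qquad\text{for fixed }\beta>0.\tag{2}$$

## 2. One-body inequalities

For a probability density $\rho$ on $\mathbb T$, put $t(\rho)=\int|(\sqrt\rho)'|^2$. Let $\|f\|_{BV}=\|f\|_\infty+\|f'\|_1$. This is an algebra norm, and $\|\rho\|_{BV}^2\le C(1+t(\rho))$.

**Lemma 3.** There is a constant $C_0$ such that $D(\rho):=t(\rho)-\frac{\pi^2}4\int\rho^3+C_0$ has the following properties.

(a) $D(\rho)\ge1$.

(b) If every arc of length $1/\lambda$ has mass at most $1-p$, then $t(\rho)\le C_p(D(\rho)+\lambda^2)$.

(c) If $\sigma$ is a random probability density with mean $\rho$, then
$$\mathbf E\|\sigma-\rho\|_{BV}^2\le C\big(\mathbf E\,t(\sigma)-t(\rho)+D(\rho)\big).$$

*Proof.* By mixing with the uniform density and passing to the limit, we may assume that the densities are positive. Put the origin at a minimum point of $\rho$, and let $\rho_0=\rho(0)\le1$. Use the mass coordinate $y=\int_0^x\rho\in[0,1]$, and put $y_*=\min(y,1-y)$. Then
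$$t(\rho)=\tfrac14\int\rho_y^2\,dy,\qquad\int\rho^3dx=\int\rho^2dy.$$
Write $\rho=\rho_0+a\sin\pi y+\zeta(y)$ with $\zeta\perp\sin\pi y$, and let $d=\|\zeta_y\|_{L^2(dy)}$. Then $a\ge0$ and $\zeta(0)=\zeta(1)=0$. Hence $|\zeta|\le d\sqrt{y_*}$ and $\|\zeta\|_2\le d/2\pi$. Also $\sin\pi y\ge2y_*$ and $t(\rho)=\pi^2a^2/8+d^2/4$.

(a) Expanding gives
$$t(\rho)-\tfrac{\pi^2}4\int\rho^3\ge\tfrac3{16}d^2-C(1+d+a\rho_0).$$
The set $\{\rho\le2\}$ has length at least $1/2$, hence mass at least $\rho_0/2$. So it contains a point with $y_*\ge\rho_0/5$. Evaluating there gives $2a\rho_0/5\le2+d$. For suitable $C_0$ we obtain $D(\rho)\ge1+d^2/8$.

(b) The arc $\{y_*\ge p/4\}$ has mass $1-p/2$, so it is longer than $1/\lambda$. It therefore contains a point where $\rho\le\lambda$. Thus $ap/2\le\lambda+d$.

(c) Let $G=\sigma/\rho$ and $\xi=\int\rho|G'|\,dx$. By Cauchy–Schwarz and $\mathbf E\sigma'=\rho'$,
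$$\mathbf E\xi^2\le\mathbf E\int\sigma\Big(\frac{\sigma'}\sigma-\frac{\rho'}\rho\Big)^2=4\big(\mathbf E\,t(\sigma)-t(\rho)\big).$$
Since $(\sigma-\rho)'=\rho G'+(\sigma-\rho)\rho_y$, we have
$$\|(\sigma-\rho)'\|_1\le\xi+\pi a\|\sigma-\rho\|_1+\int(\sigma+\rho)|\zeta_y|\,dx .$$
The last term has second moment at most $4d^2$. The middle term is at most $Cd$ if $a\le2d$.

If $a>2d$, let $J=\{y_*\ge d^2/a^2\}$. On $J$ we have $|\zeta|\le ay_*$, so $\rho\ge ay_*$. With $G_0$ the value of $G$ at $y=1/2$,
$$\int_J|\sigma-G_0\rho|\,dx=\int_J|G-G_0|\,dy\le\int_Jy_*|G'|\,dx\le\xi/a .$$
Comparing total masses gives $\|\sigma-\rho\|_1\le2\xi/a+2\sigma(J^c)+2\rho(J^c)$. Both $\mathbf E\,\sigma(J^c)^2$ and $\rho(J^c)^2$ are at most $\rho(J^c)=2d^2/a^2$. This bounds the middle term. Finally, $\sigma-\rho$ has a zero, so its supremum is bounded by its variation. ∎

Below, functions $u$ on $\mathbb T$ may take values in a Hilbert space. Let $\nu=\|u\|_2^2\le K_c$ and $\rho=|u|^2/\nu$. Then $\nu t(\rho)\le\|u'\|_2^2$, so Lemma 3(a) gives
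$$V(u)\le\frac{\nu^2}{K_c^2}\big(\|u'\|_2^2+C\big),\tag{3}$$
$$\mathcal E(u):=\|u\|_{H^1}^2-V(u)+C_0K_c\ \ge\ \|u'\|_2^2-\nu t(\rho)+\nu D(\rho)\ \ge\ 0.\tag{4}$$
If moreover $\int_J|u|^2\le(1-p)K_c$ for all arcs $J$ of length $1/\lambda\le1$, then
$$\|u\|_{H^1}^2\le C_p\big(\mathcal E(u)+\lambda^2\big).\tag{5}$$
This follows from (3) if $\nu\le(1-p/2)K_c$, and from Lemma 3(b) and (4) otherwise.

**Removing thermal fluctuations.** Fix $\Lambda\ge1$. Let $\Pi_0$ project on the Fourier modes $|k|\le\Lambda$, and $\Pi_j$ on $2^{j-1}\Lambda<|k|\le2^j\Lambda$. Put $\tau_j=(2^j\Lambda)^{1.01}$ for $j\ge0$. For $j\ge1$, put $b_j=h\Pi_j$ and $e_j=\langle u,b_ju\rangle$. Define
$$g=\Pi_0u+\sum_{j\ge1}(1-4\tau_j/e_j)_+^{1/2}\,\Pi_ju,\qquad w=u-g.$$
Then $\|g\|_2\le\|u\|_2$ and $\|\Pi_jw\|_{H^1}^2\le4\tau_j$. Using Bernstein's inequality for the last bound, we get
$$\|u\|_{H^1}^2=\|g\|_{H^1}^2+\sum_{j\ge1}\min(e_j,4\tau_j),\qquad\|w\|_2\le C\Lambda^{-0.495},\qquad\|w\|_6\le C.\tag{6}$$

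Finally, let $b>0$ act on a space of dimension $d$, and let $0<\delta<1$. Since $1-e^{-\delta x}\ge\delta(1-e^{-x})$, on the Fock space over that space we have
$$\operatorname{Tr}e^{-\beta[(1-\delta)\min(\bar b,\tau)+\delta\bar b]}\le\big(1+\delta^{-d}e^{-\beta(1-\delta)\tau}\big)\operatorname{Tr}e^{-\beta\bar b}.\tag{7}$$

## 3. Rough many-body bounds

Let $n\ge5$ and $\varepsilon n\le K_c$. In this section the particles are numbered in cyclic order. Put
$$\mathcal D=\sum_j(x_{j+3}-x_j)^{-2},\qquad T_r=r^{-2}\,\#\{\text{triples lying in an arc of length }r\}.$$
If an arc of length $r$ contains $m\ge4$ particles, then by Jensen's inequality
$$\text{the terms of }\mathcal D\text{ formed from these particles sum to at least }cm^3r^{-2}.\tag{8}$$

**Lemma 4.** (a) $\varepsilon^3\mathcal D\le CH_0$, and $\varepsilon^3T_r\le C(1+\varepsilon^2\log\frac1r)H_0$ for $0<r\le1$.

(b) Let $4\le N'\le N$, and let $\mathfrak m$ be the largest number of particles in an arc of length $1/N'$. With $r$ running over the dyadic numbers in $[1/N,1]$,
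$$|\langle V_N-V_{N'}\rangle|\le C\varepsilon^3\int|\Psi||\nabla\Psi|\Big(\mathfrak m\sqrt{\mathcal D}+\Big(\sum_rT_r\Big)^{1/2}\Big).$$

*Proof.* (a) Let $R=x_{j+3}-x_j$. Fix $x_j$, the ratios of the three gaps that make up $R$, and the ratios of the other gaps. The remaining measure is proportional to $R^2(1-R)^{n-4}dR$. As $R$ varies, each particle moves with speed at most one, so $|\partial_R\Psi|^2\le n|\nabla\Psi|^2$.

Use the radial three-dimensional Hardy inequality on $R\le1/n$, and the trivial bound elsewhere. This gives $\langle R^{-2}\rangle\le C(n\|\nabla\Psi\|^2+n^2)$. Summing over $j$ proves the first bound.

For $T_r$, cover $\mathbb T$ with bounded overlap by arcs of length $2r$, so that each arc of length $r$ lies in one of them. By (8), the arcs with at least four particles contribute at most $C\mathcal D$.

For the other arcs we use the standard planar inequality on the triangles $\Delta_R=\{0<a<b<R\}$:
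$$r^{-2}\int_{\Delta_{2r}\cap\Delta_R}|f|^2\le C\log(2+R/r)\int_{\Delta_R}|\nabla f|^2+CR^{-2}\int_{\Delta_R}|f|^2 .$$
It follows by chaining Poincaré inequalities over dyadic annuli. Apply it in $(x_{j+1},x_{j+2})$ with the other particles fixed, and sum over $j$. This gives $\langle T_r\rangle\le C\langle\mathcal D\rangle+C\log(2/r)\|\nabla\Psi\|^2$.

(b) For $z=(a,b)$ put $W_s(z)=s^2U(sa)U(sb)$. In the sense of distributions,
$$W_N-W_{N'}=\operatorname{div}E,\qquad E(z)=z\int_{N'}^NW_s(z)\frac{ds}s .$$
The field $E$ is supported in $|a|,|b|\le1/(2N')$, and $|E|\le C/(|z|+1/N)$. Integrate by parts for every triple. This yields the bound $C\varepsilon^3\int|\Psi||\nabla\Psi||A|$, where $A_i$ is the sum of $(\text{diameter}+1/N)^{-1}$ over the triples of diameter at most $1/N'$ that contain particle $i$.

Sort the triples by their extreme indices $j$ and $j+m$, where $2\le m<\mathfrak m$. For fixed $m$, each $j$ gives $m-1$ triples and each particle lies in at most $3(m-1)$ triples. Their contribution to $|A|$ is therefore at most
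$$3m\Big(\sum_j(x_{j+m}-x_j+1/N)^{-2}\Big)^{1/2}.$$
For $m\ge3$ this is at most $C\sqrt{\mathcal D}$, by convexity. For $m=2$ it is at most $C(\sum_rT_r)^{1/2}$. ∎

For $n$ below a fixed $n_0$, the planar inequality alone gives $V_N\le C\varepsilon^2(\log N)H_0$. If $\varepsilon^2\log N\to0$, such sectors contribute $O(\varepsilon^{-C})=o(Z_0)$ to $\operatorname{Tr}e^{-H_0+qV_N}$, for any fixed $q$. We ignore them in Sections 6 and 7.

## 4. The conditioning estimate

**Proposition 5.** Fix $0<\theta\le1/4$. Let $n\ge n_0(\theta)$, $M=\varepsilon n\le K_c$ and $\varepsilon^2\log N\le1$. To each $\Psi$ one can associate a random Hilbert-space-valued function $u$, with $\|u\|_2^2=M$, such that the following hold.

(a) For every one-body operator $b\ge0$ and every $\tau>0$,
$$\mathbf E\langle u,bu\rangle=\langle\bar b\rangle,\qquad\mathbf E\min(\langle u,bu\rangle,2\tau)\ge\langle\min(\bar b,\tau)\rangle.$$

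(b) If $\Psi$ vanishes whenever the arc $J$ contains more than $\alpha n$ particles, then $\int_J|u|^2\le M\alpha/(1-2\theta)$ almost surely.

(c) If $s\ge0$ and $\int|u|^6\ge s$ almost surely, then
$$\langle V_N\rangle\le\mathbf EV(u)-cs\min(1,s/N^2)+C+C_\theta\sqrt{\mathbf E\mathcal E(u)\,\big(\varepsilon\langle H_0\rangle+\varepsilon^3N^2\big)} .$$

*Proof.* Sample $(x_1,\dots,x_n)$ from $|\Psi|^2$. Let $k=\lfloor\theta n\rfloor$, and let $A_1,A_2,A_3$ be the first three blocks of $k$ indices. For $i=1,2$, let $\mathcal F_i$ be generated by $x_1,\dots,x_{ik}$, and put
$$u_i(x)=\sqrt M\,\frac{\Psi(x_1,\dots,x_{ik},\,\cdot\,,x)}{\|\Psi(x_1,\dots,x_{ik},\,\cdot\,)\|}\in L^2(\mathbb T^{n-ik-1}).$$
Independently, choose $u=u_1$ with probability $1/3$ and $u=u_2$ with probability $2/3$.

The function $\rho_i=|u_i|^2/M$ is the density, given $\mathcal F_i$, of each of the $n-ik$ remaining particles. This proves (b).

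For (a), let $B$ be $M$ times the average of $b$ over the remaining particles. Then $\langle u_i,bu_i\rangle$ is the expectation of $B$ in the conditioned wave function. This gives the first identity. The operator $B$ commutes with $\bar b$, and $0\le B\le2\bar b$. By Jensen's inequality and then the symmetry of $\Psi$,
$$\mathbf E\min(\langle u_i,bu_i\rangle,2\tau)\ge\langle\min(B,2\tau)\rangle\ge\langle B\min(1,\tau/\bar b)\rangle=\langle\min(\bar b,\tau)\rangle.$$

We turn to (c). Let $\sigma$ be the density of $x_n$ given all the other particles, and let $t=\|\partial_n\Psi\|^2$. Then $\mathbf E[\sigma|\mathcal F_i]=\rho_i$ and $\mathbf Et(\rho_i)\le\mathbf Et(\sigma)\le t$. Also $\langle H_0\rangle=M(1+t)$. Lemma 3(c), applied conditionally, and (4) give
$$M\,\mathbf E\|\sigma-\rho_i\|_{BV}^2\le C\,\mathbf E\mathcal E(u_i)\le C\,\mathbf E\mathcal E(u).\tag{9}$$

*Step 1: an exact decomposition.* Put
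$$\pi_i(x)=\frac1k\sum_{j\in A_i}v(x-x_j),\qquad q_i(x)=\frac1{k(k-1)}\sum_{j\ne l\in A_i}v(x-x_j)v(x-x_l).$$
Let $I=\mathbf E\,v(x_n-x_1)v(x_n-x_2)$, so that $\langle V_N\rangle\le M^3I/3$. Exchangeability gives
$$I=\mathbf E\!\int\!\sigma q_2,\qquad\mathbf E\!\int\!\rho_1q_2=\mathbf E\!\int\!\rho_1(v*\sigma)\pi_3,\qquad\mathbf E[\pi_3|\mathcal F_2]=v*\rho_2 .$$
The functions $(\sigma-\rho_1)q_1$ and $\rho_1\,(v*(\sigma-\rho_2))\,\pi_2$ have mean zero. Hence
$$I=\mathbf E\!\int\!\rho_1(v*\rho_2)^2+\mathbf E\!\int(\sigma-\rho_1)(q_2-q_1)+\mathbf E\!\int\!\rho_1\big(v*(\sigma-\rho_2)\big)(\pi_3-\pi_2).\tag{10}$$

*Step 2: the last two terms.* Let $\|F\|_*=\sup_{0\le x\le1}|\int_0^xF|$, so that $|\int fF|\le\|f\|_{BV}\|F\|_*$. For independent uniform signs $\eta_j$,
$$\mathbf E\Big\|\sum_j\eta_jF_j\Big\|_*^2\le4\sum_j\|F_j\|_1^2.\tag{11}$$
Indeed, by convexity it suffices to treat point masses $F_j$, and then (11) is Doob's inequality.

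Swapping the $j$-th particles of $A_2$ and $A_3$ preserves the law given $\mathcal F_1$. So (11) gives $\mathbf E[\|\pi_3-\pi_2\|_*^2\,|\,\mathcal F_1]\le16/k$. Since $\rho_1$ is $\mathcal F_1$-measurable,
$$\mathbf E\,\|\rho_1\|_{BV}^2\|\pi_3-\pi_2\|_*^2\le C(1+t)/k.\tag{12}$$

Next let $\alpha_j$ and $\beta_j$ be the translates of $v$ centred at the $j$-th particles of $A_1$ and $A_2$. Then
$$k(k-1)(q_2-q_1)=\sum_j(\beta_j-\alpha_j)\sum_{l\ne j}(\alpha_l+\beta_l).$$
Swapping the $j$-th pair changes the sign of the $j$-th summand and leaves the others unchanged. With $\tilde v_{jl}=(v*v)(x_j-x_l)$, (11) gives
$$\mathbf E\|q_2-q_1\|_*^2\le Ck^{-3}\,\mathbf E\Big(\sum_{l=2}^{2k}\tilde v_{1l}\Big)^2\le Ck^{-1}\mathbf E\,\tilde v_{12}\tilde v_{13}+Ck^{-2}\mathbf E\,\tilde v_{12}^2.\tag{13}$$
By Lemma 4(a), $M^3\,\mathbf E\,\tilde v_{12}\tilde v_{13}\le C\langle H_0\rangle$. Also $\mathbf E\,\tilde v_{12}^2\le CN\,\mathbf E\|\sigma\|_\infty\le CN\sqrt{1+t}$.

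Now use Cauchy–Schwarz, (9), (12), (13) and $1/k\le C_\theta\varepsilon/M$. After multiplication by $M^3$, the last two terms of (10) are bounded by
$$C_\theta\Big(\mathbf E\mathcal E(u)\big(\varepsilon\langle H_0\rangle+\varepsilon^2N\langle H_0\rangle^{1/2}\big)\Big)^{1/2}.$$
This has the required form, because $\varepsilon^2N\langle H_0\rangle^{1/2}\le\varepsilon\langle H_0\rangle+\varepsilon^3N^2$.

*Step 3: the main term.* We have $\rho_1(v*\rho_2)^2\le\frac13\rho_1^3+\frac23(v*\rho_2)^3$. Put $f=|u_2|^3$ and $S=\|f\|_2^2\ge s$. By Jensen's inequality and $1-|\hat U(\xi)|^2\ge c\min(1,\xi^2)$,
$$\int|u_2|^6-\int(v*|u_2|^2)^3\ge\|f\|_2^2-\|v*f\|_2^2\ge c\sum_{l\in\mathbb Z}\min(1,l^2/N^2)|\hat f(l)|^2 .$$
By Hölder's inequality, $|\hat f(l)|^2\le\|f\|_1^2\le C\sqrt S$. So for large $S$ the modes $|l|\le c\sqrt S$ carry at most $S/2$. Hence the right side is always at least $cS\min(1,S/N^2)-C$. ∎

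## 5. Reduction to uniform integrability

We use two standard representations of the free state $\Gamma_0=e^{-H_0}/Z_0$.

*Paths.* The Feynman–Kac formula gives a random configuration $X_t$, $t\in\mathbb R/\mathbb Z$. It is stationary and reversible, and consists of Brownian bridges with generator $\varepsilon\partial_x^2$ and permuted endpoints. Put $\mathcal V_N=\int_0^1V_N(X_t)\,dt$. Let $\operatorname{Tr}_\Omega$ denote the trace with Dirichlet conditions on an open symmetric set $\Omega$ of configurations. Then
$$Z_0^{-1}\operatorname{Tr}_\Omega(\chi e^{-H_0+qV_N})=\mathbb E\big[\chi e^{q\mathcal V_N};\ X_t\in\Omega\text{ for all }t\big].\tag{14}$$

*Coherent states.* Let $G_\varepsilon=\varepsilon(e^{\varepsilon h}-1)^{-1}\le h^{-1}$ and $\varphi_\varepsilon=(hG_\varepsilon)^{1/2}\varphi$. Then $\varphi_\varepsilon\to\varphi$ in $L^6(\mathbb T)$ in probability. Let $n$ be Poisson with mean $\|\varphi_\varepsilon\|_2^2/\varepsilon$, and let $P$ be the projection on $\varphi_\varepsilon^{\otimes n}$. Then $\Gamma_0=\mathbb EP$.

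We can therefore couple $\varphi$ and the paths so that, given $\varphi$, $X_0$ is a Poisson process of intensity $|\varphi_\varepsilon|^2/\varepsilon$. Then $\varepsilon n\to\|\varphi\|_2^2$ and $\chi\to\chi_{\rm cl}$ in probability.

For fixed $L\ge2$, define $Y_L$ like $V_N$, but with the Lipschitz kernel $v^L(x)=(L-L^2|x|)_+$. Put $\mathcal Y_L=\int_0^1Y_L(X_t)\,dt$ and $Y_L(\varphi)=\frac13\int|\varphi|^2(v^L*|\varphi|^2)^2$. By the law of large numbers, $Y_L(X_0)\to Y_L(\varphi)$ in probability. Also $Y_L(\varphi)\le V(\varphi)$, with convergence as $L\to\infty$.

**Lemma 6.** (a) $\mathbb E\big[|\mathcal Y_L-Y_L(X_0)|\,\big|\,X_0\big]\to0$ uniformly on $\{\chi=1\}$.

(b) If $\varepsilon^2\log N\to0$, then $\mathbb E(\mathcal V_N-\mathcal Y_L)^2\to\mathbb E(V(\varphi)-Y_L(\varphi))^2$.

*Proof.* (a) Let $\mathsf p_s$ be the heat kernel. Given $X_0$, the paths on $[0,\frac12]$ have density at most $n!\,(\mathsf p_{\varepsilon/2}(0)/\mathsf p_\varepsilon(0))^n\le n!\,C^n$ with respect to independent Brownian motions. By Jensen's inequality, for $t\le\frac12$,
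$$\mathbb E\Big[\sum_i\frac{|x_i(t)-x_i(0)|^2}{8\varepsilon}\,\Big|\,X_0\Big]\le\log(n!\,C^n).$$
Since $|Y_L(X_t)-Y_L(X_0)|\le C_L\varepsilon\sum_i|x_i(t)-x_i(0)|$, this difference has conditional mean $O_L(\sqrt{\varepsilon|\log\varepsilon|})$. For $t\ge\frac12$, reverse time.

(b) Each term of the expanded square has the form $2\int_0^{1/2}\mathbb E[F(X_0)F'(X_t)]\,dt$ with $F,F'\in\{V_N,Y_L\}$. Apply Wick's theorem. The equal-time contractions are $G_\varepsilon$. The others are
$$e^{t\varepsilon h}G_\varepsilon\qquad\text{and}\qquad e^{-t\varepsilon h}G_\varepsilon+\varepsilon e^{-t\varepsilon h}.$$
Apart from $\varepsilon e^{-t\varepsilon h}$, all these kernels converge to that of $h^{-1}$, uniformly in space and in $t\le\frac12$, by dominated convergence of their Fourier series. The terms containing only such kernels give the claimed limit.

The other terms contain $j\in\{1,2,3\}$ factors $\varepsilon e^{-t\varepsilon h}$. This kernel has integral at most $\varepsilon$ and supremum at most $C\sqrt{\varepsilon/t}$. Integrating over the relative translation of the two triples bounds such a term by $C\varepsilon(\varepsilon/t)^{(j-1)/2}$. For $j=3$, integrating out one triple also gives the bound $C\varepsilon^3N^2$. After integration in $t$, these terms are $O(\varepsilon+\varepsilon^2\log N)$. ∎

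**Lemma 7.** Suppose that $\varepsilon^2\log N\to0$ and
$$\lim_{S\to\infty}\limsup_{\varepsilon\to0}\mathbb E\big[\chi e^{\mathcal V_N};\ \mathcal V_N>S\big]=0.\tag{UI}$$
Then (C) holds.

*Proof.* By Lemma 6, $\chi e^{\mathcal V_N}\to\chi_{\rm cl}e^{V(\varphi)}$ in probability. So (UI) and (14) give $\mathcal Z_\varepsilon\to z_K<\infty$.

Fix $S$ and put $F=\chi e^{\min(V(\varphi),S)}$, $z^S=\lim\mathbb EF$ and $\tilde\Gamma=\mathbb E[FP]/\mathbb EF$. By monotonicity of the relative entropy $\mathcal H$,
$$\mathcal H(\tilde\Gamma|\Gamma)=\mathcal H(\tilde\Gamma|\Gamma_0)-\operatorname{Tr}\tilde\Gamma V_N+\log\mathcal Z_\varepsilon\le\frac{\mathbb E[F(\log F-\operatorname{Tr}PV_N)]}{\mathbb EF}+\log\frac{\mathcal Z_\varepsilon}{\mathbb EF}.$$
We have $0\le\operatorname{Tr}PV_N\to V(\varphi)$ in probability. Fatou's lemma and Pinsker's inequality then give $\limsup\|\tilde\Gamma-\Gamma\|_1^2\le2\log(z_K/z^S)$.

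Both states live on $\{\varepsilon n\le K\}$, so their $k$-th correlation functions differ by at most $K^k\|\tilde\Gamma-\Gamma\|_1$ in trace norm. By dominated convergence, those of $\tilde\Gamma$ tend to $\gamma^{(k)}$ as $\varepsilon\to0$ and then $S\to\infty$. ∎

## 6. Uniform integrability below the critical mass

Let $K<K_c$ and $\varepsilon^2\log N\to0$. We find $q>1$ with $\operatorname{Tr}(\chi e^{-H_0+qV_N})\le CZ_0$. By (14), this implies (UI). Put $N_1=\varepsilon^{-5/4}$.

### 6.1 The case $N\le N_1$

Here the square root in Proposition 5(c) is at most $C(\sqrt\varepsilon\langle H_0\rangle+1)$. Fix $\Lambda$ and put $\Phi=\sum_{j\ge1}(\bar b_j-\tau_j)_+\le H_0$.

By (6), $V(u)\le(1+\eta)V(g)+C_\eta$ for every $\eta>0$. Also $\|g\|_{H^1}^2\le C_\Lambda+\sum_{j\ge1}(e_j-2\tau_j)_+$, so Proposition 5(a) gives $\mathbf E\|g\|_{H^1}^2\le C_\Lambda+\langle\Phi\rangle$. Applying (3) to $g$, we find $q>1$ and $\kappa\in(qK^2/K_c^2,1)$ such that
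$$q\langle V_N\rangle\le\langle\kappa\Phi+C\sqrt\varepsilon H_0+C\rangle.\tag{15}$$

Let $Q=1(H_0>A\varepsilon^{-1/2})$. For $A\ge A_0(\kappa)$ and any fixed $C'$, we claim that
$$\operatorname{Tr}\exp\Big(-H_0+\kappa\Phi+C'\sqrt\varepsilon H_0+\tfrac{1-\kappa}4QH_0\Big)=O(Z_0).\tag{16}$$
All the operators here commute. On the range of $Q$ the exponent is at most $-\frac{1-\kappa}2H_0$, so by (2) this part of the trace is at most $1$ when $A$ is large. On the kernel of $Q$ we have $\sqrt\varepsilon H_0\le A$. Finally, $\operatorname{Tr}e^{-H_0+\kappa\Phi}\le CZ_0$, by (7) applied in each shell $j\ge1$ with $\delta=1-\kappa$.

This proves (16), and with it the case $N\le N_1$.

### 6.2 Localisation in the concentration scale

Given $m\ge4$, let $R(X)$ be the length of the shortest arc containing $m$ particles, with $R=1$ if $n<m$. Then $|\nabla R|\le2$. For $\lambda=2^j\lambda_0$, $j\ge0$, put
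$$\Omega_{\lambda_0}=\{R>1/\lambda_0\},\qquad\Omega_\lambda=\{1/\lambda<R<4/\lambda\}\quad(\lambda>\lambda_0).$$
There are functions $f_\lambda$ of $R$, supported in $\Omega_\lambda$, with $\sum f_\lambda^2=1$ and $\sum|\nabla f_\lambda|^2\le CR^{-2}$ almost everywhere. Apply the IMS formula and Jensen's inequality to each eigenfunction. This gives
$$\operatorname{Tr}(\chi e^{-H_0+qV_N})\le\sum_\lambda\operatorname{Tr}_{\Omega_\lambda}\big(\chi e^{-H_0+qV_N+C\varepsilon R^{-2}}\big).\tag{17}$$

### 6.3 The case $N>N_1$

Take $\lambda_0=N_1$ and $m=\lceil p/\varepsilon\rceil$, with $p>0$ small. By (8) and Lemma 4(a), $R^{-2}\le1+C_pH_0$.

*The sets $\Omega_\lambda$ with $\lambda>N_1$.* For $\Psi$ supported there, $\lambda^2\le C_p\langle H_0\rangle$. Let $N'=\min(N,\lambda)$. If $N'<N$, then $\mathfrak m<m$ in Lemma 4(b). Lemma 4, Proposition 5(c) and (3) give, uniformly in $\lambda$,
$$\langle V_N\rangle\le\langle V_{N'}\rangle+C\big(p+\varepsilon\sqrt{\log N}\big)\langle H_0\rangle\le\big(K^2/K_c^2+Cp+o(1)\big)\langle H_0\rangle.$$
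For small $p$, the corresponding term of (17) is at most $e^{-c_p\lambda^2}\operatorname{Tr}e^{-cH_0}$. By (2), these terms sum to $o(1)$.

*The set $\Omega_{N_1}$.* Now $\mathfrak m$ refers to arcs of length $1/N_1$. Put $r_0=\exp(-\varepsilon^{-1/2})$ and
$$B=\{\mathfrak m>A\varepsilon^{-1/2}\}\cup\{\text{two particles are within distance }r_0\}.$$
For large $A$ and small $\varepsilon$, we claim that
$$\varepsilon\|1_B\nabla\Psi\|^2+\varepsilon^3\|1_B\sqrt{\mathcal D}\,\Psi\|^2\le C\langle QH_0\rangle+1,\tag{18}$$
with $C$ independent of $A$ and $p$. The part $Q\Psi$ is handled by Lemma 4(a).

Let $F$ be $(1-Q)\Psi$ or one of its first derivatives. It is a trigonometric polynomial of degree at most $\Lambda_1=\sqrt A\,\varepsilon^{-3/4}$ in each variable. Hence every $j$-variable marginal of $|F|^2$ is at most $(3\Lambda_1)^j\|F\|^2$. Take $j=\lceil A\varepsilon^{-1/2}\rceil$ and note that $n\Lambda_1/(jN_1)\le K/\sqrt A$. A union bound gives
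$$\|1_BF\|^2\le C\Big[N_1\binom nj\Big(\frac{6\Lambda_1}{N_1}\Big)^j+n^2\Lambda_1^2r_0\Big]\|F\|^2\le\sqrt{r_0}\,\|F\|^2 .$$
The marginal bound with $j=4$ also gives $\int\mathcal D^{5/4}|F|^2\le\varepsilon^{-C}\|F\|^2$. Hölder's inequality now proves (18).

Let $\Psi$ be supported in $\Omega_{N_1}$. Let $V^\square$ denote the interaction for $U=1_{[-1/2,1/2]}$, and put
$$V_*=\sup_{N_1\le N''\le N}\langle V^\square_{N''}\rangle<\infty.$$
For $1/N\le r\le r_0$ we have $\varepsilon^3\langle T_r\rangle\le C\langle V^\square_{1/(2r)}\rangle\le CV_*$.

Apply Lemma 4(b) to the pair $N_1\le N''$, and split its right side into three parts.

- The term $\mathfrak m\sqrt{\mathcal D}$ outside $B$, together with the $O(\varepsilon^{-1/2})$ scales $r\ge r_0$, contributes at most $CA\sqrt\varepsilon\langle H_0\rangle$, by Lemma 4(a).
- The term $\mathfrak m\sqrt{\mathcal D}$ on $B$ contributes at most $Cp(\langle QH_0\rangle+1)$, by $\mathfrak m\le p/\varepsilon$ and (18).
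- The terms with $r<r_0$ vanish outside $B$. They contribute at most $p\varepsilon\|1_B\nabla\Psi\|^2+Cp^{-1}\varepsilon^2(\log N)V_*$.

Therefore
$$\langle V_{N''}\rangle\le\langle V_{N_1}\rangle+CA\sqrt\varepsilon\langle H_0\rangle+Cp\langle QH_0\rangle+C+o(1)V_* .$$
The same bound holds for $V^\square$. Taking the supremum over $N''$ there and absorbing the last term bounds $V_*$. Now use (15) for $V_{N_1}$ and for $V_{N_1}^\square$. We obtain
$$\langle qV_N+C\varepsilon R^{-2}\rangle\le\big\langle(\kappa+o(1))\Phi+CA\sqrt\varepsilon H_0+CpQH_0+C\big\rangle .$$
Choose $p$ small and then $A$ large. The min–max principle and (16), with a slightly larger $\kappa$, bound the remaining term of (17) by $CZ_0$. This proves sufficiency in Theorem 1. ∎

## 7. Uniform integrability at the critical mass

Put $p=1/100$. For large $\lambda$ set
$$\Lambda=\lambda^{1.6},\qquad\ell=\lambda^{-0.95},\qquad\delta=\lambda^{-2},\qquad\mu=c_1\lambda^2 .$$
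By Hölder's inequality, we can fix $c_1>0$ so that $\int_{|x|\le5/\lambda}|f|^2\ge K_c/4$ implies $V(f)\ge K_c\mu$. Define $b_0$ on the range of $\Pi_0$ by
$$\langle f,b_0f\rangle=(1-\lambda^{-2/3})\int\big(1_{|x|>\ell}+\delta1_{|x|\le\ell}\big)\big(|f'|^2+\mu|f|^2\big).$$
Extend it by zero, and put $e_0=\langle u,b_0u\rangle$.

**Lemma 8.** Let $\lambda$ be large and $K_c/2\le\|u\|_2^2\le K_c$. Suppose that $\int_J|u|^2\le(1-p/2)K_c$ for all arcs $J$ of length $1/\lambda$, and that $\int_{|x|>5/\lambda}|u|^2\le2pK_c$. Then
$$\mathcal E(u)\ge\sum_{j\ge0}\big[(1-\delta)\min(e_j,2\tau_j)+\delta e_j\big]-C\lambda^{0.65}.$$

*Proof.* By (6), $\|w\|_2\le C\lambda^{-0.792}$. So $g$ satisfies the mass hypotheses up to $o(1)$, and (5) gives $\|g\|_{H^1}^2\le C(\mathcal E(g)+\lambda^2)$.

*Step 1.* For $s\in\{\ell/2,\ell\}$, put $\omega_s=\int_{|x|>s/2}|g|^2\le3pK_c$. We show that
$$\mathcal E(g)\ge(1-8\omega_s^2)\int_{|x|>s}\big(|g'|^2+\mu|g|^2\big)-C.\tag{19}$$
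Let $\vartheta=\frac\pi2\min\big(1,(2|x|/s-1)_+\big)^{20}$, $g_1=g\cos\vartheta$ and $g_2=g\sin\vartheta$. Then
$$\|g'\|^2=\|g_1'\|^2+\|g_2'\|^2-\|\vartheta'g\|^2.$$
Young's inequality gives $2\vartheta'^2\le\mu\sin^2\vartheta+C\mu(s^2\mu)^{-20}\le\mu\sin^2\vartheta+C$.

We have $\|g_1\|^2\le K_c-\|g_2\|^2$ and $V(g_1)\ge K_c\mu$. So (3) gives
$$\|g_1'\|^2-V(g_1)\ge2\mu\|g_2\|^2-C.$$
As in [OT], integrate the identity $(|g|^2\sin\vartheta)'=2\operatorname{Re}(g,g_2')-|g|^2\vartheta'\cos\vartheta$ from the origin. This yields
$$V(g)-V(g_1)\le\omega_s\big\||g|^2\sin\vartheta\big\|_\infty^2\le8\omega_s^2\|g_2'\|^2+\|\vartheta'g\|^2 .$$
These bounds together prove (19).

*Step 2.* We have $\|g\|_\infty^4\le C\|g\|_{H^1}^2$, and $w$ has only frequencies above $\Lambda$. Taylor's formula therefore gives
$$V(u)-V(g)\le C\|g\|_{H^1}^2\Big(\min\big(1,\|g\|_{H^1}/\Lambda\big)\|w\|_2+\|w\|_2^2\Big)+C.\tag{20}$$
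Put $\Sigma=\sum_{j\ge1}[\min(e_j,4\tau_j)-\min(e_j,2\tau_j)]\ge0$. Then
$$\sum_{j\ge0}(e_j-2\tau_j)_+\le\Sigma+\|g\|_{H^1}^2+\mu K_c\le\Sigma+C(\mathcal E(g)+\lambda^2).$$
By (6), it thus suffices to prove
$$(1-C\delta)\mathcal E(g)+\tfrac12\Sigma-\big(V(u)-V(g)\big)\ge\min(e_0,2\tau_0)-C\lambda^{0.65}.$$

If $\mathcal E(g)>\lambda^2$, the right side of (20) is $o(1)\mathcal E(g)$. The left side above then exceeds $\lambda^2/2\ge2\tau_0$.

If $\mathcal E(g)\le\lambda^2$, the right side of (20) is $O(\lambda^{0.608})$, and $\delta\mathcal E(g)\le1$. We are done if $\mathcal E(g)\ge2\tau_0$. We are also done if $g\ne\Pi_0u$, because then $\Sigma\ge2\tau_1\ge4\tau_0$.

In the remaining case, $g=\Pi_0u$ and $\mathcal E(g)<2\tau_0$. Then (19) with $s=\ell/2$ gives $\omega_\ell\le C\tau_0/\mu\le C\lambda^{-0.384}$. Hence $8\omega_\ell^2\le\lambda^{-2/3}$, and (19) with $s=\ell$ gives $\mathcal E(g)\ge e_0-C$. ∎

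**Proof of Theorem 2(a).** Let $c_*\le1$. Section 6.1 handles the sectors $\varepsilon n\le K_c/2$, so we restrict $\chi$ to $K_c/2<\varepsilon n\le K_c$. We use Section 6.2 with $m=\lceil(1-p)n\rceil$ and a large fixed integer $\lambda_0$. We use Proposition 5 with $\theta=p/4$.

*Locating the cluster.* For $\lambda>\lambda_0$ and $z\in\lambda^{-1}\mathbb Z/\mathbb Z$, let $r_z(X)$ be the distance from $z$ to its $m$-th nearest particle. Put $\phi_z=(4-\lambda r_z)_+$. On $\Omega_\lambda$, some $\phi_z$ is at least $1$. Since $m>n/2$, only boundedly many $\phi_z$ are nonzero at any configuration.

We may therefore replace $f_\lambda$ by the functions $f_\lambda\phi_z/(\sum_{z'}\phi_{z'}^2)^{1/2}$, keeping a localisation error $C\varepsilon R^{-2}$. Then (17) holds with each $\Omega_\lambda$, $\lambda>\lambda_0$, replaced by the $\lambda$ sets $\Omega_{\lambda,z}=\Omega_\lambda\cap\{r_z<5/\lambda\}$. We claim that
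$$\operatorname{Tr}_{\Omega_{\lambda,z}}\big(\chi e^{-H+C\varepsilon\lambda^2}\big)\le Z_0\,e^{-c\lambda^{2/3}}.\tag{21}$$

*The energy bound.* By translation, take $z=0$. Put
$$G_1=\min(\lambda,\varepsilon^{-1/2}),\qquad G_2=\lambda^2\min(1,\lambda^2/N^2),\qquad G=G_1+G_2 .$$
Then
$$G\ge\lambda^{2/3},\qquad\varepsilon\lambda^2\le c_*G.\tag{22}$$
For the first bound, use $G_1$ if $\lambda\le\varepsilon^{-3/4}$, and $G_2$ otherwise. The second is clear for small $\varepsilon$ if $\lambda\le\varepsilon^{-1/2}$ or $\lambda\ge N$. In between, $G\ge\sqrt{G_1G_2}=\varepsilon^{-1/4}\lambda^2/N\ge\varepsilon\lambda^2/c_*$.

Let $\Psi$ be supported in $\Omega_{\lambda,0}$, and put $\mathsf E=\mathbf E\mathcal E(u)$. By Proposition 5(b), $u$ satisfies the hypotheses of Lemma 8 almost surely. In particular, $\int|u|^6\ge c\lambda^2$, and $\langle H_0\rangle\le C(\mathsf E+\lambda^2)$ by (5). Proposition 5(c) gives
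$$\langle H\rangle\ge\mathsf E+cG_2-C-C\sqrt{\varepsilon\mathsf E\,(\mathsf E+\lambda^2+\varepsilon^{-1/2})}.$$
Let $\eta_0\le1/4$ be a small constant, and put $\beta=1-\eta_0\sqrt\varepsilon\,G_1\ge3/4$. For $\lambda_0$ large and $\varepsilon$ small, $\eta_0G_1$ is large. Young's inequality then yields
$$\langle H\rangle-C\varepsilon\lambda^2\ge\beta\mathsf E+cG_2-C\eta_0^{-1}(1+\varepsilon\lambda^2).\tag{23}$$
By Lemma 8 and Proposition 5(a),
$$\mathsf E\ge\langle\tilde H\rangle-C\lambda^{0.65},\qquad\tilde H=\sum_{j\ge0}\big[(1-\delta)\min(\bar b_j,\tau_j)+\delta\bar b_j\big].\tag{24}$$

*The trace.* The trace of $e^{-\beta\tilde H}$ over the whole Fock space factorises over the shells. For large $\lambda$, (7) gives
$$\log\operatorname{Tr}e^{-\beta\tilde H}\le1+\sum_{j\ge0}\operatorname{Tr}_{\operatorname{Ran}\Pi_j}\psi(\beta\varepsilon b_j).$$
Let $h_\mu=\mu-\partial_x^2$ on the range of $\Pi_0$. Then $b_0=(1-\lambda^{-2/3})h_\mu^{1/2}(1-S)h_\mu^{1/2}$ with $0\le S\le1-\delta$. Evaluating on plane waves gives $\operatorname{Tr}S\le6\ell\Lambda$. We compare the sum above with $\log Z_0$ in three moves.

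- The function $\psi(x)+\log x$ is increasing. So, by min–max, removing $S$ costs at most $-\log\det(1-S)\le C\lambda^{0.65}\log\lambda$.
- For $\frac12\le a\le1$ we have $\psi(ax)-\psi(x)\le C(1-a)e^{-x/4}$. So removing the factors $\beta$ and $1-\lambda^{-2/3}$ costs at most
$$C(1-\beta)\varepsilon^{-1/2}+C\lambda^{-2/3}\min(\Lambda,\varepsilon^{-1/2})\le C(\eta_0+\lambda^{-1/15})G_1 .$$
- We have $h_\mu\ge h$, and at least $cG_1$ modes satisfy both $\varepsilon h\le2$ and $h_\mu\ge2h$. Since $\psi(x)-\psi(2x)=\log(1+e^{-x})$, replacing $h_\mu$ by $h$ gains at least $cG_1$.

With (23) and (24), the logarithm of the left side of (21) is therefore at most
$$\log Z_0-cG+C(\eta_0+\lambda^{-1/15})G_1+C\lambda^{0.65}\log\lambda+C\eta_0^{-1}(1+\varepsilon\lambda^2).$$
Choose $\eta_0$ small, then $c_*$ small, then $\lambda_0$ large. By (22), this proves (21).

*Conclusion.* Let $\mathcal A$ be the event that $X_t\in\Omega_{\lambda_0}$ for all $t$. By (14), (17) and (21),
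$$\mathbb E[\chi e^{\mathcal V_N}]\le e^{C\varepsilon\lambda_0^2}\,\mathbb E[\chi e^{\mathcal V_N};\mathcal A]+\sum_{\lambda>\lambda_0}\lambda e^{-c\lambda^{2/3}}.\tag{25}$$
For $\Psi$ supported in $\Omega_{\lambda_0}$, now form $g$ with a large fixed $\Lambda$. Proposition 5(b), (6) and (5) give $V(g)\le(1-c)\|g\|_{H^1}^2+C\lambda_0^2$. Using this in place of (3) in Section 6.1, we get $\mathbb E[\chi e^{q\mathcal V_N};\mathcal A]\le C(\lambda_0)$ for some $q>1$.

So (UI) holds on $\mathcal A$. By (25), $\limsup_\varepsilon\mathbb E[\chi e^{\mathcal V_N};\mathcal A^c]$ tends to $0$ as $\lambda_0\to\infty$. This proves (UI), and Lemma 7 applies. ∎

## 8. Optimality

### 8.1 Proof of (1)

For $a,b\ge0$ we have $e^a\ge e^b(1+a-b)+\frac12(a-b)^2$. Hence
$$\mathcal Z_\varepsilon\ge\mathbb E\big[\chi e^{\mathcal Y_L}(1+\mathcal V_N-\mathcal Y_L)\big]+\tfrac12\mathbb E\big[\chi(\mathcal V_N-\mathcal Y_L)^2\big].\tag{26}$$

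*The first term.* The function $Y_L$ is bounded on $\{\chi=1\}$, and $\mathbb EV_N(X_0)\le C$. So stationarity and Lemma 6(a) give
$$\mathbb E[\chi e^{\mathcal Y_L}\mathcal V_N]=\mathbb E[\chi e^{Y_L(X_0)}V_N(X_0)]+o(1).$$
Adding particles increases $Y_L$. By the Mecke formula, the last expectation is therefore at least
$$\mathbb E\Big[1\big(\varepsilon(n+3)\le K\big)\,e^{Y_L(X_0)}\,\tfrac13\!\int|\varphi_\varepsilon|^2(v*|\varphi_\varepsilon|^2)^2\Big].$$
By Fatou's lemma and $V(\varphi)\ge Y_L(\varphi)$, the first term of (26) has lower limit at least $\mathbb E[\chi_{\rm cl}e^{Y_L(\varphi)}]$. This tends to $z_K$ as $L\to\infty$.

*The second term.* Let $a,b$ run over the momentum occupation-number states with $\varepsilon n\le K$, and let $E_a,E_b$ be their free energies. Then
$$\mathbb E\big[\chi(\mathcal V_N-\mathcal Y_L)^2\big]=Z_0^{-1}\sum_{a,b}|\langle b|V_N-Y_L|a\rangle|^2\int_0^1e^{-(1-t)E_a-tE_b}\,dt .$$
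Keep only those $a$ with at least $K/(2\varepsilon)$ particles of momentum zero. Their total weight in $\Gamma_0$ tends to
$$\mathbb P\big(|\hat\varphi(0)|^2\ge K/2,\ \|\varphi\|_2^2\le K\big)>0.$$
Keep only those $b$ obtained from $a$ by moving three particles from momentum $0$ to momenta $k_1,k_2,-k_1-k_2$, where $\varepsilon^{-1}\le k_1<k_2\le N/6$.

At these momenta $\hat v\ge\frac12$ and $\hat v^L=o(1)$. So the matrix element is at least $c\varepsilon^3\varepsilon^{-3/2}$. Also $1\le E_b-E_a\le C\varepsilon k_2^2$. The sum is therefore at least
$$c\varepsilon^2\sum_{k_1,k_2}k_2^{-2}\ge c\varepsilon^2\log N-o(1),$$
with $c$ independent of $L$. This proves (1). Applying (1) along subsequences gives necessity in Theorem 1. ∎

### 8.2 Proof of Theorem 2(b)

Let $\varepsilon=K_c/n$, so that $\varepsilon^2/3=\pi^2/(4n^2)$. We construct a symmetric probability density $|\Psi|^2$ on $\mathbb R^n$, with $\Psi\ge0$. Periodising this density does not increase the kinetic energy, by convexity. It does not decrease the interaction, because $U\ge0$. So we may compute on the line.

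Let $s_j=\sin(\pi j/n)$, and let $\xi$ be exponentially distributed with mean $\lambda$. Given $\xi$, let the gaps $y_1,\dots,y_{n-1}$ between consecutive particles be independent exponentials with rates $r_j=n\xi s_j$. (Independent exponential gaps also describe McGuire's bound state for two-body attraction [McG].) Label the particles at random. Give the centre of mass an independent, very wide Gaussian law, whose kinetic energy is as small as we like.

*Kinetic energy.* The gap density is a function $F$ of $\mathsf R=\sum_js_jy_j$, and $F'/F=-n\,\mathbf E[\xi|\mathsf R]$. Given $\mathsf R$, the variable $\xi$ has a Gamma law of shape $n$, so $\mathbf E[\xi|\mathsf R]^2=\frac n{n+1}\mathbf E[\xi^2|\mathsf R]$. Also
$$|\nabla\mathsf R|^2=\sum_{j=1}^n(s_j-s_{j-1})^2\le\frac{\pi^2}{2n}.$$
Apart from the centre of mass, we get
$$\|\nabla\Psi\|^2\le\frac{\pi^2n}8\Big(1-\frac1{n+1}\Big)\mathbf E\xi^2 .$$

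*Interaction.* Three particles at positions $x-a<x<x+b$ contribute $\varepsilon^3/3$ times
$$2\big[v(a)v(b)+v(a)v(a+b)+v(b)v(a+b)\big].$$
This is a probability density in $(a,b)\in[0,\infty)^2$, supported in $[0,1/N]^2$. Given $\xi$, the expected density of such triples is
$$\varrho(a,b)=\sum_{j=2}^{n-1}(e^{a\mathcal L_-}r)_{j-1}\,(e^{b\mathcal L_+}r)_j,\qquad(\mathcal L_\pm f)_j=r_j(f_{j\pm1}-f_j),$$
where $r_0=r_n=0$. Indeed, the particles on the two sides of the $j$-th one are the jump times of two independent pure birth chains.

These semigroups are contractions on $\ell^\infty$, and $\|\mathcal L_\pm^ir\|_\infty\le Cn\xi^{i+1}$ for $i\le2$. So the second derivatives of $\varrho$ are $O(n^3\xi^4)$. Moreover $\varrho(0,0)=\frac12n^3\xi^2\cos(\pi/n)$. A Riemann sum for $\int_0^1\sin^2\pi y\cos\pi y\,dy=0$ gives $\nabla\varrho(0,0)=O(n^2\xi^3)$. By Taylor's formula,
$$\langle V_N\rangle\ge\varepsilon\,\frac{\pi^2n}8\Big(1-\frac C{n^2}-\frac{C\lambda^2}{N^2}\Big)\mathbf E\xi^2 .$$

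Take $\lambda^2=cN^2/n$ with $c$ small. For large $n$ we obtain $\langle H\rangle\le C-c\varepsilon^2N^2$. By (2),
$$\mathcal Z_\varepsilon\ge\exp\big(c\varepsilon^2N^2-C\varepsilon^{-1/2}\big).$$
This tends to infinity if $N\ge C_*\varepsilon^{-5/4}$ with $C_*$ large. ∎
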